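# Vortex Filament in Three-manifold: the Duistermaat–Heckman Formula to All Loop Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical partition function of a vortex filament in a curved three-manifold is studied with two polygonal regularizations of the symplectic volume. For constant curvature, every loop amplitude is found in closed form and vanishes after renormalization. The Duistermaat–Heckman formula therefore holds to all orders, as Yasui and Ogura suggested from a 3-loop calculation. For a general metric both regularizations give the same 2-loop amplitude, and on a closed manifold it vanishes identically only if the curvature is constant.

## 1 Introduction

A thin vortex tube in an oriented Riemannian three-manifold $M$ moves, in the local induction approximation, according to

$$\frac{\partial\gamma}{\partial t}=\frac{\partial\gamma}{\partial s}\times\nabla_s\frac{\partial\gamma}{\partial s}.\tag{1}$$

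For $M=\mathbb R^3$, Hasimoto [1] related (1) to the nonlinear Schrödinger equation. Marsden and Weinstein [2] showed that it is a Hamiltonian system whose Hamiltonian is the length $\ell$. Their symplectic form extends to any $M$ [3]:

$$\omega(u,v)=\int\nu(\dot\gamma,u,v),\tag{2}$$

where $\nu$ is the volume form. Langer and Perline [4] obtained the commuting hierarchy, which persists for constant curvature [5, 6].

Yasui and Ogura [5] considered the space $\Gamma$ of filaments from $p$ to $q$, its formal symplectic volume $\mathcal D\gamma$, and the expansion

$$Z(\beta)=\int_\Gamma e^{-\beta\ell}\,\mathcal D\gamma\sim\sum_{\text{geodesics}}Z_{\rm WKB}[\gamma,\beta]\Big(1+\frac{a_1}{\beta}+\frac{a_2}{\beta^2}+\cdots\Big).\tag{3}$$

Here $a_k$ is the $(k+1)$-loop amplitude. The Duistermaat–Heckman formula [7] would say that all $a_k$ vanish, but its hypotheses do not hold for $\Gamma$. For constant curvature, and with the rule $\delta(0)=0$, they found $a_1=0$. They found $a_2=0$ after fixing one ambiguous integral by hand. They then suggested that a suitable regularization of $\mathcal D\gamma$ removes all higher corrections. The calculation is mentioned in Szabo's review [8], and we know of no extension of it. The exact WKB formulae on group manifolds [9, 10] concern the energy of a parametrized path, which is a different integral.

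We prove the suggestion and a converse. We replace $\Gamma$ by $2K$-dimensional spaces of polygons in two independent ways, and keep the rule $\delta(0)=0$. For constant curvature both give $a_k=0$ for every $k\ge1$, with no constant adjusted order by order (Theorems 1 and 2). Theorem 2 also contains a non-perturbative localization formula. For a general metric, both give as $a_1$ the tail coefficient of the conformal wave equation. On a closed manifold of non-constant curvature, no local counterterm cancels it (Theorem 3).

The regularizations use known ideas. Integration over geodesic polygons with a Van Vleck factor goes back to Pauli and DeWitt [11]; see [12] for rigorous versions. The random flight formula used below is due to Rayleigh and Treloar [13] in $\mathbb R^3$, and its hyperbolic form follows from [14]. Its relation to the Duistermaat–Heckman theorem for edges of fixed length is explained in [15]. A different discretization of (2) is studied in [16].

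## 2 Polygonal filaments

Fix a geodesic $\gamma$ of length $L>0$ from $p$ to $q$, along which $p$ and $q$ are not conjugate. Let $K\geq1$ and $N=K+1$. A polygon has vertices $x_0=p,x_1,\dots,x_K,x_N=q$. Its $i$-th edge is a geodesic of length $d_i$ from $x_{i-1}$ to $x_i$, and $\ell=\sum d_i$.

For an edge of length $d$ from $x$ to $y$, let $\Theta$ be the Jacobian of $\exp_x$ at that edge, and put

$$u_0(x,y)=\Theta^{-1/2},\qquad U(x,y)=u_0/d.$$

For constant curvature $c$ we write $\operatorname{sn}r=\sin(\sqrt c\,r)/\sqrt c$ and $\operatorname{cs}=\operatorname{sn}'$. Then $U=1/\operatorname{sn}d$, and we use this expression for long edges too.

In each model $\omega_K$ will be a Riemann sum for (2). The measure is its volume form with one Van Vleck factor per edge:

$$\mathcal D_K\gamma=\prod_{i=1}^Nu_0(x_{i-1},x_i)\;\frac{\omega_K^K}{(2\pi)^KK!}.\tag{4}$$

**i) Radial model**

Put

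$$\epsilon=\frac{2L}{2K+1},\qquad r_i=\big(i-\tfrac12\big)\epsilon,$$

so that $r_N=L$. The spheres $S_i$ of radius $r_i$ about $p$ cut each geodesic through $p$ in equally spaced points. Take $x_i=\exp_p(r_in_i)\in S_i$, with $n_i$ a unit vector and $n_N=\dot\gamma(0)$. For curves parametrized by the radius, (2) reads $\int\nu(\partial_r,u,v)\,dr$. Its midpoint sum is

$$\omega_K(u,v)=\epsilon\sum_{i=1}^K\nu(\partial_r,u_i,v_i).$$

This is a sum of area forms on $(S^2)^K$, hence closed. It is symplectic if no $r_i$ is a conjugate distance, and we use only such $K$. For constant $c>0$, this holds whenever $2K+1$ is a large prime.

**ii) Equilateral model**

This model discretizes the arc-length gauge of [5]. We require $d_1=\dots=d_N=\epsilon$, where $\epsilon=\ell/N$ is now a variable. Let $T_i^-$ and $T_i^+$ be the incoming and outgoing unit tangents at $x_i$, and let $\theta_i$ be the angle between them. Put

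$$\omega_K(u,v)=\epsilon\sum_{i=1}^K\frac{\nu(T_i^-+T_i^+,u_i,v_i)}{1+\cos\theta_i}.$$

This form need not be closed at finite $K$. Its weights are chosen so that the flow of $\ell$ is the central difference version of (1).

**Proposition.** *Where all $\theta_i<\pi$, the equilateral polygons form a $2K$-dimensional manifold on which $\omega_K$ is non-degenerate. Moreover:*

*(a) $\mathcal D_K\gamma=(\ell/N)^{2K+1}\,d\mu_K$, where*

$$d\mu_K=(2\pi)^{-K}\,d\ell\,\prod_{i=1}^Kd\mathrm{vol}(x_i)\prod_{i=1}^NU(x_{i-1},x_i)\,\delta(d_i-\ell/N).\tag{5}$$

*(b) The solution of $i_X\omega_K=d\ell$ is $X_i=T_i^-\times T_i^+/\epsilon$, and its flow preserves $\omega_K^K$.*

**Proof.** Let $t_i$ be the unit vector along $T_i^-+T_i^+$, and let $C_i=\cos(\theta_i/2)$. Then $\omega_K=\sum(\epsilon/C_i)\,\nu(t_i,u_i,v_i)$. Write $u_i=z_it_i+u_i^\perp$, with $z_0=z_N=0$. The variation of $d_i-\epsilon$ is

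$$C_iz_i-C_{i-1}z_{i-1}-\delta\epsilon+(\text{terms in }u^\perp).$$

Adding the $N$ rows shows that this system has determinant $\pm N\prod C_i$ in the variables $(z_1,\dots,z_K,\delta\epsilon)$. So the constraints are independent, the $u_i^\perp$ are coordinates on the tangent space, and $\omega_K$ is non-degenerate. Since $d\ell=N\,d\epsilon$,

$$\frac{\omega_K^K}{K!}=\epsilon^K\prod\frac{d^2u_i^\perp}{C_i}=\epsilon^K\,d\ell\prod d\mathrm{vol}(x_i)\prod\delta(d_i-\epsilon).$$

Multiplying by $\prod u_0=\epsilon^N\prod U$ gives (a).

For (b), use $d\ell(u)=\sum(T_i^--T_i^+,u_i)$ and

$$(T^-+T^+)\times(T^-\times T^+)=(1+\cos\theta)(T^--T^+).$$

The field $X$ preserves every $d_i$. At fixed $\epsilon$, $X_i$ is a constant times the cross product of the gradients of $d_i$ and $d_{i+1}$ in $x_i$, so it is divergence free. Hence $X$ preserves the volume displayed above. ∎

**iii) Renormalization**

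Let $Z_K[\gamma,\beta]$ be the stationary phase series of $\int e^{-\beta\ell}\mathcal D_K\gamma$ at the polygon inscribed in $\gamma$. At a saddle point, this means the expansion along imaginary $\beta$ with a smooth cutoff. Write it as its leading term times $1+\sum a_k(K)\beta^{-k}$.

With $K$ modes, the periodic delta function takes the value

$$\delta_K(0)=\sum_{|n|\le K}1=2K+1.$$

The rule $\delta(0)=0$ of [5] thus says $K=-\frac12$. Their other rule, that the number $2K$ of real modes is $\zeta_H(0)=-1$ for the Jacobi operator $H$, says the same. Accordingly, if $a_k(K)=P_k(K)+o(1)$ as $K\to\infty$ with $P_k$ a polynomial, we define

$$a_k=P_k(-\tfrac12).\tag{6}$$

This discards the positive powers of $\delta_K(0)$. In the radial model $\delta_K(0)=2L/\epsilon$, so (6) is minimal subtraction of the inverse powers of the lattice spacing.

## 3 Classical partition function

In this section $M$ has constant curvature $c$. The series $Z_K[\gamma,\beta]$ depends only on a neighbourhood of $\gamma$, so it may be computed in the simply connected model space. The geodesic need not be minimizing.

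**Theorem 1.** *In the radial model,*

$$Z_K[\gamma,\beta]=\frac{\epsilon^{2K+1}}{2\beta^K}\,\frac{e^{-\beta L}}{\operatorname{sn}L}\Big(1+\frac1{\beta\epsilon}\Big)^K,\qquad a_k(K)=\binom Kk\Big(\frac{2K+1}{2L}\Big)^k.\tag{7}$$

*Hence $a_k=0$ for every $k\ge1$. The last conclusion also holds if (4) is multiplied by $\prod_{i=2}^Nf(d_i/\epsilon)$, for any smooth $f$ with $f(1)=1$.*

The extra factor represents an ultralocal Jacobian $\exp[\delta(0)\int\log f(ds/dr)]$.

**Proof.** Let $(\alpha_i,\phi_i)$ be polar coordinates of $n_i$ about $n_{i+1}$. Differentiating the law of cosines for the triangle $p\,x_i\,x_{i+1}$, with $s=d_{i+1}$, gives

$$\operatorname{sn}s\;ds=\operatorname{sn}r_i\,\operatorname{sn}r_{i+1}\,\sin\alpha_i\,d\alpha_i.$$

The area element of $S_i$ is $dA_i=\operatorname{sn}^2r_i\,\sin\alpha_i\,d\alpha_i\,d\phi_i$. Therefore

$$u_0(x_i,x_{i+1})\,dA_i=\frac{\operatorname{sn}r_i}{\operatorname{sn}r_{i+1}}\;s\,ds\,d\phi_i.\tag{8}$$

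Here $s$ is oriented by increasing $\alpha_i$, and $s=\epsilon$ at $\alpha_i=0$. Near that point

$$s-\epsilon\sim\frac{\operatorname{sn}r_i\,\operatorname{sn}r_{i+1}}{2\operatorname{sn}\epsilon}\,\alpha_i^2,$$

so the critical point is non-degenerate.

Choose a cutoff $\prod_{i\ge2}\chi(d_i)$, with $\chi=1$ near $\epsilon$, and integrate over $n_1,n_2,\dots,n_K$ in this order. By (8), each integral is independent of the remaining vertices. The first edge has length $r_1=\epsilon/2$ and weight $r_1/\operatorname{sn}r_1$, and the ratios in (8) telescope. We obtain

$$\epsilon^K\,\frac{\epsilon\,e^{-\beta\epsilon/2}}{2\operatorname{sn}L}\prod_{i=1}^K\int_\epsilon^{e_i}\chi(s)\,s\,f(s/\epsilon)\,e^{-\beta s}\,ds,$$

where $e_i$ lies outside the support of $\chi$. Across a conjugate point one has $e_i<\epsilon$.

In either case, repeated integration by parts expands each factor as

$$\frac\epsilon\beta\,e^{-\beta\epsilon}F(\beta\epsilon),\qquad F(x)=\sum_{m\ge0}h^{(m)}(1)\,x^{-m},\qquad h(\sigma)=\sigma f(\sigma).$$

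Since $(K+\frac12)\epsilon=L$,

$$Z_K[\gamma,\beta]=\frac{\epsilon^{2K+1}}{2\beta^K}\,\frac{e^{-\beta L}}{\operatorname{sn}L}\,F(\beta\epsilon)^K.$$

For $f=1$ we have $F=1+1/x$, which gives (7). In general, the coefficient of $x^{-k}$ in $F^K$ is a polynomial in $K$, and $a_k(K)$ is this polynomial times $((2K+1)/2L)^k$. It vanishes at $K=-\frac12$. ∎

In the equilateral model we can integrate over the whole space. The measure (5) is defined on all equilateral polygons with $\operatorname{sn}\epsilon\ne0$, including folded ones. For $c>0$ it carries the sign of $(\operatorname{sn}\epsilon)^N$. Put $\kappa_j=1-2j/N$.

**Theorem 2.** *(a) Let $M$ be complete, and let $p\ne q$ be non-conjugate along every geodesic $\gamma$ joining them. For $\beta>\sqrt{\max(-c,0)}$,*

$$\int e^{-\beta\ell}\,d\mu_K=\sum_\gamma\ \sum_{0\le j<N/2}(-1)^j\binom Nj\,\frac{\kappa_j^{K-1}\,e^{-\beta L_\gamma/\kappa_j}}{\beta^K\operatorname{sn}L_\gamma}.\tag{9}$$

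*All critical points of $\ell$ are non-degenerate, and the right side is exactly the sum of their WKB terms.*

*(b) For the measure (4) in the equilateral model,*

$$a_k(K)=\binom{2K+1}k\,\frac{K(K+1)\cdots(K+k-1)}{L^k}.\tag{10}$$

*Hence $a_k=0$ for every $k\ge1$.*

**Proof.** We first compute the density of $\ell$, beginning in the model space. Let $\varphi$ be odd, and also $2\pi/\sqrt c$-periodic if $c>0$. Let $r=d(p,x)$ and $r'=d(p,y)$. On the sphere of radius $\epsilon$ about $y$, the law of cosines gives $\operatorname{sn}r\,dr=\operatorname{sn}r'\operatorname{sn}\epsilon\,\sin\alpha\,d\alpha$. Hence

$$\frac1{2\pi}\int\frac{\varphi(r)}{\operatorname{sn}r}\,\frac{dA(x)}{\operatorname{sn}\epsilon}=\frac1{\operatorname{sn}r'}\int_{r'-\epsilon}^{r'+\epsilon}\varphi(r)\,dr.$$

So each vertex integration in (5) convolves $\varphi$ with the indicator of $[-\epsilon,\epsilon]$. The first edge corresponds to $\delta(r-\epsilon)-\delta(r+\epsilon)$, periodized if $c>0$. After $K$ convolutions we obtain

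$$\varphi(r)=\frac1{(K-1)!}\sum_{j=0}^N(-1)^j\binom Nj\big((N-2j)\epsilon-r\big)_+^{K-1},$$

again periodized if $c>0$.

This function is odd, so the periodization is a sum over the geodesics of the sphere from $p$ to $q$. For a quotient of the model space, we also sum over the lifts of $q$. The image of $\mu_K$ under $\ell$ thus has density

$$\rho(\ell)=\sum_\gamma\sum_{j<N/2}(-1)^j\binom Nj\frac{(\kappa_j\ell-L_\gamma)_+^{K-1}}{(K-1)!\,\operatorname{sn}L_\gamma}.\tag{11}$$

Its Laplace transform is (9). The sum converges absolutely, because the number of geodesics with $L_\gamma\le T$ is $O(e^{2\sqrt{-c}\,T})$ for $c<0$ and is polynomially bounded otherwise.

Next we identify the terms. Lagrange multipliers $\lambda_i$ for the constraints $d_i=\epsilon$ satisfy $\lambda_iT_i^-=\lambda_{i+1}T_i^+$. Unless they all vanish, the edges run along one geodesic, forwards or backwards according to signs $\sigma_i=\pm1$. A dependence among the constraints would require $\sum\sigma_i=0$, hence $p=q$. So the space is smooth. The critical points are labelled by a geodesic $\gamma$, of length $L$ say, and a choice of $j<N/2$ backward edges. At such a point $\epsilon=\epsilon_0=L/(N-2j)$.

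Use Fermi coordinates along $\gamma$, with transverse displacements $\xi_i\in\mathbb R^2$ and $\xi_0=\xi_N=0$. Put $s_i=\sigma_i\epsilon_0$. In $\sum\sigma_id_i$ the longitudinal displacements cancel to second order, and the second variation of distance gives

$$\kappa_j\ell=L+\frac12\sum_{i=1}^N\frac{\operatorname{cs}s_i\,(|\xi_{i-1}|^2+|\xi_i|^2)-2\,\xi_{i-1}\cdot\xi_i}{\operatorname{sn}s_i}+O(|\xi|^3).$$

For each of the two components of $\xi$, the tridiagonal matrix of this sum has determinant

$$\frac{\operatorname{sn}(\sum s_i)}{\prod\operatorname{sn}s_i}=\frac{(-1)^j\operatorname{sn}L}{\operatorname{sn}^N\epsilon_0}\ne0.$$

This follows by induction, since eliminating $\xi_1$ replaces $s_1,s_2$ by $s_1+s_2$.

Integrating the delta functions in (5), as in the Proposition, gives $d\mu_K=(2\pi)^{-K}\kappa_j^{-1}\operatorname{sn}^{-N}\epsilon_0\,d^{2K}\xi$ at the critical point. The Gaussian integral is therefore

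$$(-1)^j\kappa_j^{K-1}\,\frac{e^{-\beta L/\kappa_j}}{\beta^K\operatorname{sn}L}.$$

There are $\binom Nj$ such points for each $\gamma$ and $j$, which proves (a).

For (b), work in the model space. If no other critical polygon has length $L$, the series at the inscribed polygon is determined by the singularity of (11) at $\ell=L$. This is the term $j=0$ for $\gamma$. With $y=\ell-L$, part (a) of the Proposition gives

$$Z_K[\gamma,\beta]=\Big(\frac LN\Big)^{2K+1}\frac{e^{-\beta L}}{\operatorname{sn}L}\int_0^\infty\Big(1+\frac yL\Big)^{2K+1}\frac{y^{K-1}e^{-\beta y}}{(K-1)!}\,dy.$$

The binomial theorem yields (10).

For $c\le0$ the inscribed polygon is the unique minimum. For $c>0$ the other critical lengths are $|L+2\pi m/\sqrt c|/\kappa_j$ with $(m,j)\neq(0,0)$. These equal $L$ only for a discrete set of $L$, where (10) follows by continuity. Finally, (10) is a polynomial in $K$ divisible by $2K+1$. ∎

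**Remarks**

(1) As $K\to-\frac12$, the leading factor of (7) becomes

$$Z_{\rm WKB}=\tfrac12\sqrt\beta\;e^{-\beta L}/\operatorname{sn}L.$$

The value found in [5] is $L^{3/2}$ times this. They integrate over the displacement divided by $L$, and the symplectic volume differs from that measure by $L^{3K}=L^{-3/2}$. So the two results agree, including the Morse index sign. The equilateral model gives the same answer up to an overall factor 2.

(2) There is an independent check for $c=0$. Expand $\ell=L\int_0^1\sqrt{1+|\xi'|^2}\,dx$ and keep $K$ sine modes. Wick's theorem gives

$$a_1(K)=\frac1L\int_0^1\Big(\sum_{n=1}^K2\cos^2n\pi x\Big)^2dx=\frac{K(2K+1)}{2L},$$

which is the value in (7).

(3) The Van Vleck factor matters. Without it, the radial model has $a_1(K)=K\operatorname{cs}\epsilon/\operatorname{sn}\epsilon$, and so $a_1=-cL/3$. Such changes are only finite renormalizations. For any positive edge weight smooth in $(\epsilon,d_i/\epsilon)$, the proof of Theorem 1 shows that the logarithm of the loop series is $(L/\epsilon-\frac12)\log F$, with $F$ independent of $L$. At every order its constant term in $\epsilon$ is affine in $L$. It is therefore absorbed by the coefficient $\beta$ in $e^{-\beta L}$ and by the overall normalization.

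## 4 Variable curvature

Now let $M$ be closed and connected, with an arbitrary metric. Let $R$ be the scalar curvature and $\mathrm{Ric}^\circ$ the trace-free Ricci tensor, and put $P=-\Delta+R/6$. For nearby points define

$$b(p,q)=-\frac12\int_0^L\frac{Pu_0}{u_0}\,ds,\tag{12}$$

where $u_0=u_0(p,\cdot)$ and the integral is along the shortest geodesic. We use two standard facts.

**Hadamard's form [17].** There is $\varrho>0$, smaller than the injectivity radius, such that for $0<t<\varrho$ the operator $W_t=4\pi\sin(t\sqrt P)/\sqrt P$ has kernel

$$W_t(x,y)=U\,\delta(t-d)+V(t,x,y)\,1_{\{t>d\}}.\tag{13}$$

Here $d=d(x,y)$, $V$ is smooth, and $V=Ub$ at $t=d$. By Laplace transform, the kernel of $G=4\pi(P+\beta^2)^{-1}$ has for $0<d<\varrho$ an asymptotic expansion

$$G=Ue^{-\beta d}\,(1+b/\beta+\cdots),$$

which may be differentiated in $x$ and $y$.

**Heat coefficients [18].** The heat kernel coefficients $u_k(x,y)$ of $P$ are smooth and symmetric. Their transport equations give $b=d\,u_1/2u_0$, $u_1(x,x)=0$ and $\Delta_yu_1|_{y=x}=2u_2(x,x)$. Moreover,

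$$u_2(x,x)=\frac{\Delta R+|\mathrm{Riem}|^2-|\mathrm{Ric}|^2}{180}=\frac{\Delta R+3|\mathrm{Ric}^\circ|^2}{180},\tag{14}$$

where the second equality uses dimension three. Since $u_1$ is symmetric and vanishes on the diagonal, $u_1=O(d^2)$ and $b=O(d^3)$.

**Theorem 3.** *Consider geodesics of length $L<\varrho/2$.*

*(a) In both models, $a_1=b(p,q)$.*

*(b) The average over initial vectors in the unit tangent bundle is*

$$\langle a_1\rangle=\frac{L^3}{360}\,\big\langle|\mathrm{Ric}^\circ|^2\big\rangle+O(L^4).$$

*(c) The following are equivalent:*

- *$M$ has constant curvature;*
- *$a_k=0$ for all $k\ge1$ and all these geodesics;*
- *there are continuous functions $B,B_0,B_1$ on the unit tangent bundle such that, for all these geodesics,*
$$a_1=\int_0^LB(\dot\gamma)\,ds+B_0(\dot\gamma(0))+B_1(\dot\gamma(L)).$$

The last condition says that a local counterterm, with boundary terms, can cancel $a_1$.

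**Proof.** Let $x_i$ be the vertices of the polygon inscribed in $\gamma$. We shall show that

$$a_1(K)=A_K+b(p,q)-\sum_{i=1}^Nb(x_{i-1},x_i),\tag{15}$$

with $A_K=K(2K+1)/2L$ in the radial model and $A_K=K(2K+1)/L$ in the equilateral model. The sum is $O(K^{-2})$, so (a) follows from (6).

*Radial model.* Fix $y$ with $r'=d(p,y)\le L$. For $0<r<r'$ put

$$J(r)=\int_{S(r)}G(p,x)\,G(x,y)\,dA(x),$$

where $S(r)$ is the sphere of radius $r$ about $p$. Green's identity on the enclosed ball, together with $\partial_r\,dA=(\Delta r)\,dA$, gives

$$4\pi G(p,y)=J'(r)-\int_{S(r)}\big[(2\partial_r+\Delta r)\,G(p,x)\big]\,G(x,y)\,dA.$$

Since $(2\partial_r+\Delta r)U(p,\cdot)=0$, this becomes

$$4\pi G(p,y)=J'+2\beta J\,(1+O(\beta^{-2})).$$

The phase $r+d(x,y)$ has a unique non-degenerate minimum on $S(r)$, at the point $x_*$ on the geodesic from $p$ to $y$. The minimum value $r'$ does not depend on $r$. Hence

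$$J=e^{-\beta r'}\big(J_0/\beta+J_1/\beta^2+\cdots\big),$$

and this expansion may be differentiated in $r$. The leading order gives $J_0=2\pi U(p,y)$, so $J_0'=0$. The next order gives $J_1=J_0\,b(p,y)$. Removing the factors $1+b/\beta$ from the integrand, we find

$$\int_{S(r)}U(p,x)U(x,y)\,e^{-\beta(r+d(x,y))}dA=\frac{2\pi}\beta\,U(p,y)\,e^{-\beta r'}\Big(1+\frac D\beta+O(\beta^{-2})\Big),\tag{16}$$

where $D=b(p,y)-b(p,x_*)-b(x_*,y)$.

The measure (4) contains $u_0=d\,U$ in place of $U(x,y)$. We insert the factor $d$ by applying $-\partial_\beta-r$ to (16). When $r'-r=\epsilon$, this multiplies the right side by $\epsilon$ and replaces $D$ by $D+1/\epsilon$.

By induction, the integral over $x_1,\dots,x_{i-1}$, as a function of $y=x_i\in S_i$, is

$$\frac\epsilon2\Big(\frac{\epsilon^2}\beta\Big)^{i-1}U(p,y)\,e^{-\beta r_i}\Big(1+\frac{h_i(y)}\beta+O(\beta^{-2})\Big),$$

with $h_1=0$ and $h_{i+1}(y)=h_i(x_*)+D+1/\epsilon$. At $i=N$ the terms $b(p,x_i)$ telescope, and we obtain (15) with $A_K=K/\epsilon$.

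*Equilateral model.* Take $t_1,\dots,t_N$ near $L/N$, with $E=\sum t_i-L$ small and positive. Let $\varphi$ be minus the derivative of the convolution of the indicators of the intervals $[-t_i,t_i]$. By Fourier transformation,

$$\prod_{i=1}^N\frac{2\sin t_iz}z=2\int_0^\infty\varphi(t)\,\frac{\sin tz}z\,dt.$$

For $t\ge L$ we have $\varphi(t)=(L+E-t)_+^{K-1}/(K-1)!$. Put $z=\sqrt P$ and use (13). This gives

$$\frac{(W_{t_1}\cdots W_{t_N})(p,q)}{(2\pi)^K}=U(p,q)\Big[\frac{E^{K-1}}{(K-1)!}+b(p,q)\frac{E^K}{K!}+O(E^{K+1})\Big].\tag{17}$$

Now expand the left side by (13). Only polygons near the inscribed one contribute. There, $(d_1,\dots,d_K)$ is a submersion. On each of its $2K$-dimensional fibres, $\sum d_i-L$ has a non-degenerate minimum equal to zero.

Apply the Morse lemma with parameters. The image of a smooth density under $(d_1,\dots,d_N)$ is then $(\sum d_i-L)_+^{K-1}$ times a smooth function. On $\sum d_i=L$, this function is proportional to the value of the original density at the corresponding polygon on $\gamma$.

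The term containing no $V$ is therefore $mE^{K-1}+O(E^K)$ for some $m$. Each factor $V$ introduces one integration over $d_i<t_i$. A single $V$ on the $i$-th edge contributes

$$m\,b(x_{i-1},x_i)\,E^K/K+O(E^{K+1}),$$

and two or more contribute $O(E^{K+1})$. Comparison with (17) gives $m=U(p,q)/(K-1)!$.

At $t_i=\ell/N$, the term containing no $V$ is the density $\rho(\ell)$ of $\mu_K$. Thus, with $E=\ell-L$,

$$\rho(\ell)=U(p,q)\Big[\frac{E^{K-1}}{(K-1)!}+\Big(b(p,q)-\sum_ib(x_{i-1},x_i)\Big)\frac{E^K}{K!}+O(E^{K+1})\Big].$$

Multiplying by $(\ell/N)^{2K+1}e^{-\beta\ell}$ and integrating gives (15) with $A_K=K(2K+1)/L$.

*Parts (b) and (c).* At fixed $p$, the mean of $u_1/u_0$ over directions at distance $L$ is

$$\frac{L^2}6\,\Delta_yu_1\big|_{y=p}+O(L^3).$$

So the mean of $b$ is $L^3u_2(p,p)/6+O(L^4)$. Integrating (14) over $M$ removes $\Delta R$ and proves (b).

In (c), the first condition implies the second by Theorems 1 and 2, and the second trivially implies the third. Assume the third. The geodesic flow preserves the measure on the unit tangent bundle, so $\langle a_1\rangle$ is an affine function of $L$. By (b), this forces $\mathrm{Ric}^\circ=0$. A connected Einstein three-manifold has constant curvature. ∎

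**Remarks**

(1) On $S^2\times S^1$, with $S^2$ the unit sphere, take a geodesic tangent to the sphere factor. Then (12) gives

$$a_1=\frac18\Big(\frac1L-\cot L\Big)-\frac L{24}=\frac{L^3}{360}+\cdots.$$

So the rule (6) does not remove loop corrections automatically.

(2) The use of $u_2$ to detect constant curvature is classical in spectral geometry [19]. What is new here is the identification (15) of the filament amplitude.

We have not constructed a measure on $\Gamma$ itself. Nor have we assigned values to the individual diagrams of [5], whose rules are ambiguous from three loops on. What we have shown is that two explicit regularizations of $\mathcal D\gamma$, with the subtraction rule of [5], remove every loop correction for constant curvature. By (13), their common 2-loop amplitude for a general metric is the tail of the wave kernel on the light cone of $\mathbb R\times M$. The Duistermaat–Heckman formula for the vortex filament is thus tied to Huygens' principle in three space dimensions.
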